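\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Mass-capacity inequality]{A short proof of the mass-capacity inequality and its rigidity on spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the mass-capacity inequality of Bi and Zhu for spin manifolds with arbitrary ends, including the full description of the equality case. A power of the length of Witten's spinor serves as a test function for the capacity, and the global rigidity comes from an elementary injectivity criterion for local isometries.
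\end{abstract}

\maketitle

\section{Introduction}

The mass of Arnowitt-Deser-Misner \cite{ADM} is computed at infinity, but when the scalar curvature is nonnegative it controls the geometry of the whole manifold. One instance is a sharp lower bound for the mass by a capacity. We begin with the setting, in the terminology of Bi-Zhu \cite{BZ}. All Riemannian manifolds $(M,g)$ below are smooth, connected, without boundary and of dimension $n\geq 3$, and $\omega_n$ is the volume of the unit ball in $\mathbb R^n$.

\begin{definition}
A \emph{generalized asymptotically flat manifold} $(M,g,E)$ consists of a complete Riemannian manifold and an end $E$, with closure identified with $\{x\in\mathbb R^n:|x|\geq r_0\}$ for some $r_0>0$, on which the scalar curvature $R(g)$ is integrable and
$$|g_{ij}-\delta_{ij}|+|x||\partial g_{ij}|+|x|^2|\partial^2 g_{ij}|=O(|x|^{-\tau})\mbox{ for some }\tau>\frac{n-2}{2}.$$
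Its \emph{mass} is
$$m(M,g,E)=\frac{1}{2n(n-1)\omega_n}\lim_{\rho\to\infty}\int_{\{|x|=\rho\}}(\partial_j g_{ij}-\partial_i g_{jj})\frac{x_i}{|x|}\,\mathrm d\sigma.$$
\end{definition}

No asymptotic condition is placed on the other ends. If they are asymptotically flat too and $R(g)\geq 0$, the mass is nonnegative by the positive mass theorem, which goes back to Schoen-Yau \cite{SY79} and Witten \cite{Witten}. Spin manifolds with arbitrary ends were treated by Bartnik-Chru\'sciel \cite{BC} and Cecchini-Zeidler \cite{CZ}. On the way to the Penrose inequality, Bray \cite{Bray} improved the lower bound zero to a capacity for three-manifolds all of whose ends are asymptotically flat; see Miao \cite{Miao} for an extension.

\begin{definition}\label{Def: capacity}
A locally Lipschitz function on $M$ is \emph{admissible} if it agrees with the indicator function $\mathbf 1_E$ outside a compact set. Writing $\mathcal A$ for the set of admissible functions, we define the \emph{capacity} by
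$$\mathfrak c(M,g,E)=\frac{1}{n(n-2)\omega_n}\inf_{f\in\mathcal A}\mathcal E(f),\qquad \mathcal E(f)=\int_M|\nabla f|^2\,\mathrm d\mu_g.$$
\end{definition}

Replacing $f$ by $1-f$ and mollifying shows that this is the capacity used in \cite{BZ}. Our purpose is to give a simpler proof of the main theorem of that paper.

\begin{theorem}[Bi-Zhu \cite{BZ}]\label{Thm: main}
Every spin generalized asymptotically flat manifold $(M^n,g,E)$ with $R(g)\geq 0$ satisfies
$$m(M,g,E)\geq 2\mathfrak c(M,g,E).$$
In the case of equality, $(M,g)$ is isometric to $(\mathbb R^n\setminus S,v^{\frac{4}{n-2}}g_{euc})$, where $S$ is a compact set of Hausdorff dimension $\dim_H S\leq\frac{n-2}{2}$ and $v$ is a positive harmonic function on $\mathbb R^n\setminus S$. Moreover, in this case
$$\pi_i(M)=0\mbox{ for }1\leq i\leq n-1-\left\lfloor\frac n2\right\rfloor.$$
\end{theorem}

Bi and Zhu obtain the inequality by applying the positive mass theorem to a family of conformal metrics. For rigidity they solve boundary value problems for Callias operators on an exhaustion, for each metric in the family, and pass to the limit twice. They then invoke the Schoen-Yau Liouville theorem \cite{SY88} to embed $M$, and Karakhanyan's theorem \cite{Karakhanyan} on Bessel capacity to estimate $S$. Bi \cite{Bi} has since removed the spin assumption by a metric perturbation and a weighted Bochner formula. That proof uses the positive mass theorem in all dimensions, and it ends with the same two theorems.

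Here none of these results is used, and neither are asymptotic expansions of harmonic functions. Apart from textbook facts, there are three steps.
\begin{itemize}
\item If $\psi$ is Witten's harmonic spinor for the given metric $g$, then $|\psi|^{\frac{n-2}{n-1}}$ is a test function for the capacity. One estimate for its energy gives both the inequality and the conformal flatness in the equality case.
\item A local isometry which matches the distinguished ends and does not lower the capacity is injective. This is seen by sorting the values of a test function along each fibre. We apply it first to the universal covering and then to the developing map.
\item If $\dim_H S>\frac{n-2}{2}$, then an average over the rays through a suitable point of $S$ produces a divergent curve of finite length.
\end{itemize}

Several ideas come from earlier work. The construction of $\psi$ is the Hilbert space argument of \cite{BC}; see also Dai \cite[Section 2]{Dai}. The refined Kato inequality and the exponent $\frac{n-2}{n-1}$ appear in the proof by Calderbank-Gauduchon-Herzlich \cite{CGH} of Hijazi's eigenvalue estimate \cite{Hijazi}. In dimension three, Lau \cite{Lau} rewrote Witten's identity in terms of the same power, and Herzlich \cite{Herzlich} had earlier combined spinors with a conformal change to bound the mass from below. Our injectivity criterion is a Riemannian counterpart of results of Pouliasis \cite{Pouliasis} and Dubinin \cite{Dubinin} on plane condensers. The idea of applying the inequality on the universal cover is taken from \cite{BZ}, as is the use of general position for the homotopy groups. The dimension estimate is a known result \cite{SY88, Karakhanyan, MQ}. Our proof of it follows the plan of Ma-Qing \cite{MQ}, with Minkowski's inequality in place of their theory of thin sets.

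\begin{remark}
We do not address the version with corners in \cite{BZ} or the non-spin version in \cite{Bi}.
\end{remark}

\subsection*{Arrangements}
Section \ref{Sec: inequality} contains the spinor estimate and the inequality. Section \ref{Sec: rigidity} treats the equality case and finishes the proof of Theorem \ref{Thm: main}.

\section{The mass-capacity inequality}\label{Sec: inequality}

\subsection{The capacity potential}\label{Subsec: potential}
We first collect standard facts on the Dirichlet energy. In this subsection $(M,g)$ may be incomplete, and we only require $g$ to be uniformly equivalent to $g_{euc}$ on the closed subset $\bar E=\{|x|\geq r_0\}$ of $M$. Such a triple $(M,g,E)$ will be called a \emph{manifold with a distinguished end}. Definition \ref{Def: capacity} applies to it without change.

For every compact $K\subset M$ and every compactly supported Lipschitz function $h$ on $M$ we have
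\begin{equation}\label{Eq: Hardy}
\int_E\frac{h^2}{|x|^2}\,\mathrm d\mu_g+\int_Kh^2\,\mathrm d\mu_g\leq C_K\,\mathcal E(h).
\end{equation}
The first term is bounded by Hardy's inequality along the rays of $E$, which needs no condition on $\partial E$. The second is then bounded by the Poincar\'e inequality on a compact connected domain containing $K$ and an annulus in $E$.

Hence the completion $H$ of these functions in the norm $\mathcal E^{1/2}$ embeds continuously in $W^{1,2}_{loc}(M)$, and \eqref{Eq: Hardy} holds on $H$. Put $\overline{\mathcal A}=f_0+H$, where $f_0$ is any admissible function. Weak compactness in $H$ gives:
\begin{itemize}
\item[(A1)] If $f_j\in\overline{\mathcal A}$ have bounded energy and $f_j\to f$ in $L^2_{loc}$, then $f\in\overline{\mathcal A}$.
\end{itemize}
Approximating by admissible functions and using (A1), we also get:
\begin{itemize}
\item[(A2)] If $f\in\overline{\mathcal A}$ and $\theta:\mathbb R\to\mathbb R$ is Lipschitz with $\theta(0)=0$ and $\theta(1)=1$, then $\theta\circ f\in\overline{\mathcal A}$.
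\end{itemize}

\begin{lemma}\label{Lem: potential}
The energy has a unique minimizer $u$ in $\overline{\mathcal A}$. We have $\mathcal E(u)=n(n-2)\omega_n\mathfrak c(M,g,E)$, and every minimizing sequence converges to $u$ in $L^2_{loc}$. The function $u$ is harmonic, $0<u\leq 1$, and $u(x)\to 1$ as $x\to\infty$ in $E$.
\end{lemma}
\begin{proof}
Orthogonal projection gives a harmonic function $u\in\overline{\mathcal A}$ such that $\mathcal E(f)=\mathcal E(u)+\mathcal E(f-u)$ for all $f\in\overline{\mathcal A}$. Since $\mathcal A$ is dense in $\overline{\mathcal A}$, this and \eqref{Eq: Hardy} prove the first two sentences. Truncation, which is allowed by (A2), shows $0\leq u\leq 1$. For large $|x|$, the local bound for solutions of uniformly elliptic equations \cite[Theorem 8.17]{GT} and \eqref{Eq: Hardy} for $h=f_0-u$ give
$$(1-u(x))^2\leq C|x|^{-n}\int_{B_{|x|/2}(x)}(1-u)^2\,\mathrm d\mu_g\leq C'|x|^{2-n}.$$
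So $u\to1$, and $u>0$ by the strong maximum principle.
\end{proof}

We call $u$ the \emph{capacity potential} of $(M,g,E)$.

\subsection{The harmonic spinor}
For the rest of this section $(M,g,E)$ satisfies the hypotheses of Theorem \ref{Thm: main}. Let $\mathcal S$ be the complex spinor bundle, $\mathcal D$ the Dirac operator, and $\langle\cdot,\cdot\rangle$ the real part of the Hermitian metric. Clifford multiplication by a vector $X$ is skew-adjoint with square $-|X|^2$.

Orthonormalizing the coordinate frame trivializes $\mathcal S$ over $E$. Let $\psi_0$ be a smooth spinor supported in $E$ which, for large $|x|$, is constant and of unit length in this trivialization. Then $|\nabla\psi_0|=O(|x|^{-\tau-1})$, so $\nabla\psi_0\in L^2$. For locally Lipschitz spinors put
$$Q(\phi,\phi')=\int_M\Big(\langle\nabla\phi,\nabla\phi'\rangle+\frac{R(g)}{4}\langle\phi,\phi'\rangle-\langle\mathcal D\phi,\mathcal D\phi'\rangle\Big)\,\mathrm d\mu_g$$
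whenever the integrand is integrable. By the Schr\"odinger-Lichnerowicz formula, $Q$ vanishes if one of its arguments has compact support, and $Q(\psi_0,\psi_0)$ is a boundary term at the infinity of $E$. Witten's computation of this term (see \cite[Corollary 5.15]{Lee}) therefore gives
\begin{equation}\label{Eq: Witten}
Q(\phi,\phi')=\frac{n(n-1)\omega_n}{2}\,m(M,g,E)
\end{equation}
whenever $\phi-\psi_0$ and $\phi'-\psi_0$ have compact support.

\begin{lemma}\label{Lem: spinor}
There are a smooth spinor $\psi$ with $\mathcal D\psi=0$ and a sequence $\psi_j\in\psi_0+C_c^\infty(M,\mathcal S)$ such that $\psi_j\to\psi$ in $L^2_{loc}$ and $\nabla\psi_j\to\nabla\psi$ in $L^2$. Moreover, $|x|^{-1}(\psi-\psi_0)\in L^2(E)$.
\end{lemma}
\begin{proof}
For compactly supported $\xi$, the identity $Q(\xi,\xi)=0$ gives
\begin{equation}\label{Eq: coercive}
\|\nabla\xi\|_{L^2}\leq\|\mathcal D\xi\|_{L^2}.
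\end{equation}
Suppose $\phi\in L^2$ is orthogonal to $\mathcal D(C_c^\infty)$. Then $\phi$ is smooth and $\mathcal D\phi=0$. By completeness there are compactly supported cut-off functions $\chi_k$ with $|\nabla\chi_k|\leq 1/k$ which equal one on an exhausting sequence of balls. From \eqref{Eq: coercive} we get $\|\nabla(\chi_k\phi)\|_{L^2}\leq\|\phi\|_{L^2}/k$. Thus $\phi$ is parallel, and it vanishes because $E$ has infinite volume.

So $\mathcal D(C_c^\infty)$ is dense in $L^2$, and we can choose $\xi_j\in C_c^\infty$ with $\mathcal D\xi_j\to-\mathcal D\psi_0$ in $L^2$. By \eqref{Eq: coercive}, the sequence $\nabla\xi_j$ is Cauchy in $L^2$. By \eqref{Eq: Hardy} for $h=|\xi_j-\xi_k|$ and Kato's inequality $|\nabla|\xi||\leq|\nabla\xi|$, the sequence $\xi_j$ is Cauchy in $L^2_{loc}$ and $|x|^{-1}\xi_j$ is Cauchy in $L^2(E)$. The limit $\psi$ of $\psi_j=\psi_0+\xi_j$ solves $\mathcal D\psi=0$ and is therefore smooth.
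\end{proof}

Where $\psi\neq0$, put $V=\nabla\log|\psi|$ and define the spinor-valued one-forms
$$P_X=\frac{n\,g(X,V)\psi+X\cdot V\cdot\psi}{n-1},\qquad T=\nabla\psi-P.$$
In an orthonormal frame $\{e_i\}$ we have $\sum_i\langle\nabla_{e_i}\psi,e_i\cdot V\cdot\psi\rangle=-\langle\mathcal D\psi,V\cdot\psi\rangle=0$, and so
$$\langle\nabla\psi,P\rangle=\frac{n}{n-1}|V|^2|\psi|^2,\qquad |P|^2=\frac{n^2-2n+n}{(n-1)^2}|V|^2|\psi|^2=\frac{n}{n-1}|V|^2|\psi|^2.$$
This yields the refined Kato inequality of \cite{CGH} together with its remainder:
\begin{equation}\label{Eq: Kato}
|\nabla\psi|^2=\frac{n}{n-1}\big|\nabla|\psi|\big|^2+|T|^2.
\end{equation}

\subsection{The test function}

\begin{proposition}\label{Prop: mass capacity}
Let $a=\frac{n-2}{n-1}$ and $b=\frac{2}{n-1}$. Then $f=|\psi|^a$ belongs to $\overline{\mathcal A}$, and
\begin{equation}\label{Eq: main estimate}
\mathcal E(f)+a\int_{\{\psi\neq0\}}|\psi|^{-b}|T|^2\,\mathrm d\mu_g\leq\frac{n(n-2)\omega_n}{2}\,m(M,g,E).
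\end{equation}
In particular, $m(M,g,E)\geq2\mathfrak c(M,g,E)$.
\end{proposition}
\begin{proof}
Fix $0<\varepsilon<1$ and put $w_j=\max\{|\psi_j|,\varepsilon\}^{-b}$. Outside a compact set, $\psi_j=\psi_0$ has length zero or one, so $w_j\psi_j=\psi_0$ there. We may thus use \eqref{Eq: Witten} with $\phi=\psi_j$ and $\phi'=w_j\psi_j$.

The curvature term is nonnegative. The integral of the Dirac term tends to zero as $j\to\infty$, because $\mathcal D\psi_j\to0$ in $L^2$ and $|\nabla(w_j\psi_j)|\leq2\varepsilon^{-b}|\nabla\psi_j|$. The remaining term is
$$\langle\nabla\psi_j,\nabla(w_j\psi_j)\rangle=w_j\Big(|\nabla\psi_j|^2-b\,\mathbf 1_{\{|\psi_j|>\varepsilon\}}\big|\nabla|\psi_j|\big|^2\Big),$$
which is nonnegative since $b\leq1$. Pass to a subsequence along which $\psi_j$ and $\nabla\psi_j$ converge almost everywhere. Applying Fatou's lemma on $\{|\psi|>\varepsilon\}$ and then letting $\varepsilon\to0$, we find
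$$\int_{\{\psi\neq0\}}|\psi|^{-b}\Big(|\nabla\psi|^2-b\big|\nabla|\psi|\big|^2\Big)\,\mathrm d\mu_g\leq\frac{n(n-1)\omega_n}{2}\,m(M,g,E).$$
Since $\frac{n}{n-1}-b=a$ and $2a-2=-b$, identity \eqref{Eq: Kato} turns the integrand into $a^{-1}|\nabla f|^2+|\psi|^{-b}|T|^2$. Multiplying by $a$ gives \eqref{Eq: main estimate}, with the energy of $f$ taken over $\{f>0\}$.

It remains to see that $f\in\overline{\mathcal A}$, for then $\nabla f=0$ almost everywhere on $\{f=0\}$. The functions $|\psi_j|$ are admissible, so $|\psi|\in\overline{\mathcal A}$ by (A1). By (A2),
$$\frac{\max\{f-\varepsilon,0\}}{1-\varepsilon}\in\overline{\mathcal A}.$$
As $\varepsilon\to0$ these functions converge to $f$ locally uniformly, and their energies stay bounded by the estimate just proved. Hence $f\in\overline{\mathcal A}$ by (A1). The last assertion follows from $\mathcal E(f)\geq n(n-2)\omega_n\mathfrak c(M,g,E)$.
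\end{proof}

\section{Rigidity}\label{Sec: rigidity}

From now on $(M,g,E)$ is as in Theorem \ref{Thm: main} and $m(M,g,E)=2\mathfrak c(M,g,E)$. Let $u$ be its capacity potential and put
$$\bar g=u^{\frac{4}{n-2}}g.$$
By Lemma \ref{Lem: potential}, $(M,\bar g,E)$ is a manifold with a distinguished end.

\subsection{The flatness}

\begin{proposition}\label{Prop: flat}
The metric $\bar g$ is flat.
\end{proposition}
\begin{proof}
The right side of \eqref{Eq: main estimate} now equals $\mathcal E(u)$. By uniqueness of the minimizer we get $|\psi|^a=u>0$, and then $T=0$ on $M$. Under the usual identification of spinor bundles, the spinor connection of $\bar g=e^{2\varphi}g$ is
$$\overline\nabla_X=\nabla_X-\frac12X\cdot\nabla\varphi\cdot{}-\frac12X(\varphi),$$
where the right side refers to $g$ (see \cite{Hijazi}). Here $\nabla\varphi=\frac{2}{n-1}V$, so
$$\overline\nabla(u^{-1/a}\psi)=\overline\nabla(\psi/|\psi|)=T/|\psi|=0.$$

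Let the value of $\psi_0$ at infinity run through a unitary basis. The resulting spinors $\psi$ are linearly independent, because $|x|^{-1}(\psi-\psi_0)\in L^2(E)$ while $|x|^{-1}\notin L^2(E)$. The spinors $u^{-1/a}\psi$ therefore form a $\overline\nabla$-parallel frame of $\mathcal S$. As the spin representation of $\mathfrak{so}(n)$ is faithful, the curvature of $\bar g$ vanishes.
\end{proof}

\subsection{The topology}
The following criterion will be used twice. It assumes neither completeness nor a curvature condition.

\begin{lemma}\label{Lem: injective}
Let $(M_i,g_i,E_i)$, $i=1,2$, be $n$-manifolds with a distinguished end, and let $N_i\subset M_i$ be closed sets which agree with $E_i$ outside a compact set. Let $F:M_1\to M_2$ be a local isometry which maps $N_1$ homeomorphically onto $N_2$. If
$$\mathfrak c(M_1,g_1,E_1)\leq\mathfrak c(M_2,g_2,E_2),$$
then $F$ is injective.
\end{lemma}
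\begin{proof}
Let $f\geq0$ be admissible on $M_1$, so that $f=\mathbf 1_{N_1}$ outside a compact set $K$. The map $F$ is proper on $\supp f\subset K\cup N_1$. Hence each point of $M_2$ has a neighborhood $U$ with finitely many local inverses $s_1,\ldots,s_k:U\to M_1$ of $F$ (possibly none), whose images are disjoint and cover $F^{-1}(U)\cap\supp f$.

For $y\in M_2$, list the values of $f$ on $F^{-1}(y)$ in decreasing order, with multiplicity and padded with zeros. Let $f^*(y)$ and $f^{**}(y)$ be the first two entries. Outside $F(K)$ we have $f^*=\mathbf 1_{N_2}$ and $f^{**}=0$.

On $U$, the list is obtained from $f\circ s_1,\ldots,f\circ s_k,0,0$ by a fixed finite sequence of exchanges $(\alpha,\beta)\mapsto(\max\{\alpha,\beta\},\min\{\alpha,\beta\})$. Each exchange keeps the functions locally Lipschitz and preserves $|\nabla\alpha|^2+|\nabla\beta|^2$ almost everywhere. Thus $f^*$ is admissible, $f^{**}$ is Lipschitz with compact support, and
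$$|\nabla f^*|^2(y)+|\nabla f^{**}|^2(y)\leq\sum_{p\in F^{-1}(y)}|\nabla f|^2(p)\mbox{ for almost every }y.$$
Integration over $M_2$ gives
$$n(n-2)\omega_n\mathfrak c(M_2,g_2,E_2)+\mathcal E(f^{**})\leq\mathcal E(f^*)+\mathcal E(f^{**})\leq\mathcal E(f).$$

Now take a minimizing sequence of admissible functions $f_j\geq0$ on $M_1$. The hypothesis forces $\mathcal E(f_j^{**})\to0$, so $f_j^{**}\to0$ in $L^2_{loc}$ by \eqref{Eq: Hardy}. If $F$ were not injective, it would have two local inverses $s,s'$ with disjoint images on some nonempty open set. On that set Lemma \ref{Lem: potential} would give
$$f_j^{**}\geq\min\{f_j\circ s,f_j\circ s'\}\to\min\{u_1\circ s,u_1\circ s'\}>0\mbox{ in }L^2_{loc},$$
where $u_1$ is the capacity potential of $M_1$. This is a contradiction.
\end{proof}

\begin{corollary}\label{Cor: simply connected}
The fundamental group of $M$ is trivial.
\end{corollary}
\begin{proof}
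Since $\bar E$ is simply connected, it lifts isometrically to the closure of an end $\hat E$ of the universal cover $(\hat M,\hat g)$. Proposition \ref{Prop: mass capacity} applies to $(\hat M,\hat g,\hat E)$ and gives
$$2\mathfrak c(\hat M,\hat g,\hat E)\leq m(\hat M,\hat g,\hat E)=m(M,g,E)=2\mathfrak c(M,g,E).$$
By Lemma \ref{Lem: injective} the covering map is injective.
\end{proof}

Recall that a compact set $S\subset\mathbb R^n$ has \emph{zero Newtonian capacity} if there are compactly supported Lipschitz functions on $\mathbb R^n$, equal to one near $S$, with arbitrarily small energy.

\begin{proposition}\label{Prop: embedding}
There is an isometry from $(M,\bar g)$ onto $(\mathbb R^n\setminus S,g_{euc})$, where $S$ is compact and has zero Newtonian capacity.
\end{proposition}
\begin{proof}
We first show $\mathfrak c(M,\bar g,E)=0$. The $\bar g$-energy of a function $f$ is $\int_Mu^2|\nabla f|^2\,\mathrm d\mu_g$. Since $u\leq1$, this is continuous on the space $\overline{\mathcal A}$ defined by $g$, so its infima over $\mathcal A$ and $\overline{\mathcal A}$ agree. By (A2) we may take $f=\min\{u/\varepsilon,1\}$ with $0<\varepsilon<1$, and then
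$$\int_Mu^2|\nabla f|^2\,\mathrm d\mu_g\leq\int_{\{u<\varepsilon\}}|\nabla u|^2\,\mathrm d\mu_g\to0\mbox{ as }\varepsilon\to0.$$

By Proposition \ref{Prop: flat} and Corollary \ref{Cor: simply connected}, there is a developing map, that is, a local isometry $\Psi:(M,\bar g)\to\mathbb R^n$. Choose an open ball $B\supset\Psi(\partial E)$, and put
$$N_2=\mathbb R^n\setminus B,\qquad Z=\bar E\cap\Psi^{-1}(N_2).$$
The set $Z$ is nonempty, since $E$ contains arbitrarily long $\bar g$-geodesics and $\Psi$ maps them to straight segments. Smooth paths in $N_2$ lift to $Z$ from any given initial point, because $(\bar E,\bar g)$ is complete as a manifold with boundary and a lift cannot reach $\partial E$. Thus $\Psi:Z\to N_2$ is a covering. As $N_2$ is simply connected, any component $N_1$ of $Z$ is mapped homeomorphically onto $N_2$.

The set $N_1\subset\bar E$ is closed and noncompact, and its boundary is a copy of $\partial B$. For large $r$ the connected set $\{|x|>r\}\subset E$ meets $N_1$ and misses $\partial N_1$, so it lies in $N_1$. Hence $N_1$ agrees with $E$ outside a compact set. Since $\mathfrak c(M,\bar g,E)=0$, Lemma \ref{Lem: injective} shows that $\Psi$ is injective.

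The set $S=\mathbb R^n\setminus\Psi(M)$ is closed and lies in $B$. For admissible $f$, the function $1-f\circ\Psi^{-1}$ extends to a compactly supported Lipschitz function on $\mathbb R^n$ which equals one near $S$. So $\mathfrak c(M,\bar g,E)=0$ also shows that $S$ has zero Newtonian capacity.
\end{proof}

We now identify $(M,\bar g)$ with $\mathbb R^n\setminus S$. Then $g=v^{\frac{4}{n-2}}g_{euc}$ with $v=1/u$, and $v$ is harmonic because
\begin{equation}\label{Eq: v harmonic}
\Delta_{\bar g}v=u^{-\frac{2n}{n-2}}\operatorname{div}_g(u^2\nabla v)=-u^{-\frac{2n}{n-2}}\Delta_gu=0.
\end{equation}

\begin{proposition}\label{Prop: dimension}
We have $\dim_HS\leq\frac{n-2}{2}$.
\end{proposition}
\begin{proof}
A positive harmonic function on the complement of a compact set of zero Newtonian capacity extends to a positive superharmonic function on $\mathbb R^n$. By the Riesz decomposition, the extension has the form
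$$v(y)=c+\int_S|y-z|^{2-n}\,\mathrm d\nu(z)$$
with a constant $c\geq0$ and a finite measure $\nu\geq 0$ on $S$. For both facts see \cite[Chapters 4 and 5]{AG}.

Suppose the proposition fails, and choose $d,d'$ with
$$\frac{n-2}{2}<d<d'<\min\{\dim_HS,n-2\}.$$
Frostman's lemma \cite[Theorem 8.8]{Mattila} provides a probability measure $\kappa$ on $S$ which gives mass at most $Cr^{d'}$ to every ball of radius $r$. Then $\int|y-z|^{-d}\,\mathrm d\kappa(y)$ is bounded in $z$. By Fubini's theorem, $\int|y-z|^{-d}\,\mathrm d\nu(z)$ is finite for some $y\in S$. Taking this point as the origin, we have
$$0\in S\mbox{ and }\int_S|z|^{-d}\,\mathrm d\nu(z)<\infty.$$

Put $q=\frac{n-1}{n-2}$ and $\mathrm d\lambda=|y|^{-n}\mathrm dy$. For $z\neq0$, the function
$$y\mapsto|y|^{n-2-d}|y-z|^{2-n}$$
lies in $L^q(\mathbb R^n,\lambda)$. Indeed, the conditions for integrability at $0$, at $z$ and at infinity are $d<n-2$, $q(n-2)<n$ and $d>0$. As $\lambda$ is invariant under rotations and dilations, the norm of this function equals $C|z|^{-d}$. Fix a ball $B_\rho(0)\supset S$. Minkowski's integral inequality now gives
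$$W:=|y|^{n-2-d}v\in L^q(B_\rho(0),\lambda).$$

Let $p=\frac{2}{n-2}$. Since $p\leq q$ we have $W^p\leq1+W^q$. Since $pd>1$, it follows that
$$\int_{\mathbb S^{n-1}}\int_0^\rho v(t\theta)^p\,\mathrm dt\,\mathrm d\theta=\int_{B_\rho(0)}W^p|y|^{pd-1}\,\mathrm d\lambda<\infty.$$
Choose $\theta$ for which the inner integral is finite, and let $t_0\in[0,\rho)$ be the largest $t$ with $t\theta\in S$. The segment $\{t\theta:t_0<t\leq\rho\}$ lies in $M$, has finite $g$-length, and leaves every compact subset of $M$ as $t\to t_0$. This contradicts the completeness of $g$.
\end{proof}

\begin{corollary}\label{Cor: homotopy}
If $1\leq i\leq n-1-\lfloor n/2\rfloor$, then $\pi_i(M)=0$.
\end{corollary}
\begin{proof}
Represent a homotopy class by a smooth map $\gamma:\mathbb S^i\to\mathbb R^n\setminus S$. The straight-line homotopy from $\gamma$ to a point $y\in\mathbb R^n$ meets $S$ only if $y$ lies in the image of the locally Lipschitz map
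$$S\times\mathbb S^i\times[1,\infty)\to\mathbb R^n,\qquad(z,\theta,t)\mapsto\gamma(\theta)+t(z-\gamma(\theta)).$$
This image has Hausdorff dimension at most $\dim_HS+i+1\leq\frac n2+i<n$. For any $y$ outside it, the homotopy contracts $\gamma$ in $\mathbb R^n\setminus S$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm: main}}
\begin{proof}[Proof of Theorem \ref{Thm: main}]
The inequality is contained in Proposition \ref{Prop: mass capacity}. In the equality case, Proposition \ref{Prop: embedding} and \eqref{Eq: v harmonic} give the isometry with $(\mathbb R^n\setminus S,v^{\frac{4}{n-2}}g_{euc})$, Proposition \ref{Prop: dimension} bounds the dimension of $S$, and Corollary \ref{Cor: homotopy} gives the vanishing of the homotopy groups.
\end{proof}

\end{document}
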